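\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{natbib,fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xn}{\mathbb{X}_n}
\newcommand{\Reeb}{\mathrm{R}}
\newcommand{\Map}{\mathrm{M}}
\newcommand{\fI}{f_{\mathcal I}}
\newcommand{\dI}{d_{\rm I}}
\newcommand{\dB}{d_{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mgen}{\mathcal M_{\omega}}
\newcommand{\Msm}{\mathcal M_{\rm sm}}
\newcommand{\Mcl}{\mathcal M_{\rm cl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\title{Second-order approximation and exact minimax rates for Mapper}
\author{Claude}
\date{Autonomous unpublished manuscript}

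\begin{document}
\maketitle

\begin{abstract}
We study how fast a Reeb graph can be estimated from $n$ sample points. For Lipschitz filters on a $d$-dimensional manifold, the known guarantees are of order $(\log n/n)^{1/d}$. We prove an approximation inequality for the Mapper, in the interleaving distance, which implies that of Carri\`ere, Michel and Oudot and allows for much finer covers. For smooth filters, such as linear projections, it yields a tuning rule under which the ordinary Mapper converges at the rate $(\log n/n)^{2/(d+1)}$. This is the minimax rate on manifolds with boundary. Without boundary, the minimax rate is $(\log n/n)^{2/d}$: the Reeb graph of a Rips complex attains it, and no choice of parameters lets the Mapper do so. For filters with an arbitrary modulus of continuity, we close the logarithmic gap between the known upper and lower bounds, with a Mapper tuned from the data alone.
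\end{abstract}

\section{Introduction}

Unsupervised methods summarize a dataset without a response variable against which the summary could be checked. Their parameters are therefore hard to choose, and one way to choose them is to regard the output as an estimator. For the Mapper of \citet{Singh07}, a standard tool of Topological Data Analysis, the estimated object is the Reeb graph of a filter function $f$ on the space $\X$ from which the data are drawn. The Mapper covers the range of $f$ by intervals of length $r$ that overlap in proportion $g$. It then clusters the observations above each interval at a scale $\delta$, and records which clusters intersect.

\citet{CMO18} proved that the bottleneck distance between the Mapper and the Reeb graph is at most $r+2\omega(\delta)$, where $\omega$ is a modulus of continuity for $f$. Their main assumption is that $gr$ exceeds the variation of $f$ along every edge of the $\delta$-neighborhood graph. For $(a,b)$-standard distributions, they deduced the rate $\omega((\log n/n)^{1/b})$ when $a$ and $b$ are known, the same rate with a power of $\log n$ larger than $2$ when they are not, and a lower bound of order $\omega(n^{-1/b})$.

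Later work has mostly changed the metric or widened the setting. \citet{Brown21} proved convergence in the interleaving distance up to the resolution of the cover. \citet{CM22} treated multivariate and stochastic filters, and \citet{Oulhaj25} used Gromov--Wasserstein distances. The closest results to ours are the interleaving bounds of \citet{BBS25}, for thickenings of the sample, and of \citet{PCC26}, for proximity graphs and their Mapper coarsenings. Like the earlier bound of \citet{DW13} for Rips complexes, these are of first order: for a linear filter, they decrease no faster than the sampling radius. A logarithmic gap also remains in the related minimax results of \citet{Andre24} on persistence modules.

Our goal is to go beyond the first order and to determine the rates exactly. The starting point is that edges of the neighborhood graph may jump over many intervals of the cover without harm. It is enough that the filter values observed \emph{near} each short edge leave no gap of length $gr$. For a smooth filter, this allows for a resolution of order $\delta^2$ instead of $\delta$, and the error is then of order $\delta^2$ too. Writing $\nu_n=\log(n)/n$, we obtain the following rates, in both the interleaving and the bottleneck distances.

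\begin{center}
\begin{tabular}{llll}
\hline
Filter and support & Earlier upper bound & Minimax rate & Attained by\\
\hline
modulus $\omega$, $(a,b)$-standard & $\omega(\nu_n^{1/b})$, $a,b$ known & $\omega(\nu_n^{1/b})$ & Mapper, $a,b$ unknown\\
smooth, with boundary & $\nu_n^{1/d}$ & $\nu_n^{2/(d+1)}$ & Mapper\\
smooth, without boundary & $\nu_n^{1/d}$ & $\nu_n^{2/d}$ & Rips complex\\
\hline
\end{tabular}
\end{center}

In the last setting, we also prove that the Mapper cannot beat $\nu_n^{2/(d+1)}$ in the interleaving distance, even if an oracle picks its parameters.

The exponents $2/d$ and $2/(d+1)$ are familiar from the estimation of the manifold itself in the Hausdorff distance \citep{Genovese12,KZ15,Divol21,AAL23}, and we borrow two ideas from geometric inference. Our choice of scale is a variant of the convexity defect of \citet{ALS13}, which \citet{Divol21} used for adaptive manifold estimation. Our lower bounds get their logarithmic factor from many simultaneous perturbations, as in \citet{KZ15} and \citet{Bala13}.

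Section~\ref{sec:approx} gives the definitions and the deterministic inequalities, the main one being Theorem~\ref{thm:main}. Tuning rules and rates are derived in Section~\ref{sec:stat}, and confidence sets in Section~\ref{sec:conf}. The proofs are gathered in the appendices.

\section{Approximation of a Reeb graph}\label{sec:approx}

\subsection{Background on Reeb graphs, Mappers and Rips complexes}

Throughout, $\X\subset\R^D$ is compact, $f:\X\to\R$ is continuous, and $\Xn=\{X_1,\dots,X_n\}\subset\X$ is observed together with the values $Y_i=f(X_i)$. We write $\eps_n$ for the Hausdorff distance between $\X$ and $\Xn$, and $B(x,t)$ for closed Euclidean balls.

\paragraph{Reeb graph.} The Reeb graph $\Reeb_f(\X)$ is obtained by collapsing each connected component of each level set of $f$ to a point. It carries the function induced by $f$. It is a finite graph when $f$ is of Morse type in the sense of \citet{CMO18}. This class contains Morse functions, piecewise-linear functions, and continuous semialgebraic functions on compact semialgebraic sets \citep[see][]{dSMP16}.

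\paragraph{Mapper.} We use the same algorithm as \citet{CMO18}, with a regular cover. Given a resolution $r>0$, a gain $g\in(0,1/2)$ and an arbitrary offset $c_0$, set
$$c_s=c_0+s(1-g)r,\qquad I_s=(c_s-r/2,\,c_s+r/2),\qquad s\in\mathbb Z.$$
Consecutive intervals overlap on a length $gr$, and the others are disjoint. The $\delta$-neighborhood graph joins the sample points at distance at most $\delta$. A \emph{cluster at level $s$} is a connected component of the subgraph induced on $\{X_i:Y_i\in I_s\}$. The Mapper $\Map_{r,g,\delta}$ has a vertex for each cluster at each level, and an edge between two vertices whose clusters intersect. Its \emph{height} $\fI$ equals $c_s$ on the vertices of level $s$ and is affine on the edges.

\paragraph{Rips complex.} Let $K_\delta$ be the geometric realization of the abstract complex whose simplices are the subsets of $\Xn$ of diameter at most $\delta$. Let $F:K_\delta\to\R$ be affine on simplices, with $F(X_i)=Y_i$. We write $\hat\Reeb_\delta=\Reeb_F(K_\delta)$ for this estimator, which was studied by \citet{DW13}.

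\subsection{The interleaving distance and the persistence metric}

For an open interval $I=(y,y')$, possibly unbounded, let $I^\alpha=(y-\alpha,y'+\alpha)$. We denote by $\pi_0$ the set of connected components, and by $[x]$ the component of $x$.

\begin{defin}[\citealp{dSMP16}]
An \emph{$\alpha$-interleaving} between $(\X,f)$ and $(Z,h)$ consists of maps
$$\varphi_I:\pi_0(f^{-1}(I))\to\pi_0(h^{-1}(I^\alpha)),\qquad \psi_I:\pi_0(h^{-1}(I))\to\pi_0(f^{-1}(I^\alpha)),$$
natural with respect to inclusions of intervals, such that $\psi_{I^\alpha}\circ\varphi_I$ and $\varphi_{I^\alpha}\circ\psi_I$ are induced by $I\subset I^{2\alpha}$. The \emph{interleaving distance} $\dI$ is the infimum of such $\alpha$.
\end{defin}

This distance is unchanged when a space is replaced by its Reeb graph \citep{BBS25}. Taking $I=\R$ shows that two spaces at finite distance have the same number of components.

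Let $\dB$ be the bottleneck distance between the extended persistence diagrams of two finite Reeb graphs, as in \citet{CMO18}. The diagram has one point for each component, downward branch, upward branch and loop, and the coordinates of this point are the extreme heights of the feature. Points are matched within each type, at the cost of their $\ell_\infty$ distance. An unmatched point costs half its \emph{span}, which is the absolute difference of its coordinates. \citet{PCC26} prove that
\begin{equation}\label{eq:compare}
\dB\le 2\,\dI .
\end{equation}
The inequality with a larger constant, which is enough for all our rates, is due to \citet{BMW15}. For connected Reeb graphs, the functional distortion distance and the universal distance both lie between $\dI$ and $5\dI$ \citep{BMW15,BBF22}. Hence our rates also hold for these two distances when $\X$ is connected.

\subsection{A second-order approximation inequality for Mapper}

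\citet{CMO18} compare the overlap $gr$ with
$$V_n(\delta)=\max\{|Y_i-Y_j| : \|X_i-X_j\|\le\delta\}.$$
We use a smaller quantity, which is also computable from the data.

\begin{defin}
Let $T_{ij}$ be the set of sample points within distance $\delta/4$ of the segment $[X_i,X_j]$. The \emph{largest local gap} $W_n(\delta)$ is the largest length of an open interval that lies between $Y_i$ and $Y_j$ and contains no value of $f(T_{ij})$, over all pairs with $\|X_i-X_j\|\le\delta/2$.
\end{defin}

Clearly $W_n(\delta)\le V_n(\delta)$. Two other quantities appear in the error bound.
\begin{itemize}
\item The \emph{overshoot} $\eta_f(\delta)$ is the infimum of the $\eta\geq 0$ such that any $x,x'\in\X$ with $\|x-x'\|\le\delta$ are joined by a path in $\X$ along which $f$ stays within $\eta$ of the interval with endpoints $f(x),f(x')$.
\item For $\delta\ge4\eps_n$ and $x\in\X$, let $J_x$ be the convex hull of $\{Y_i: X_i\in B(x,\delta/4)\}$. The \emph{bracketing error} is $\beta_n(\delta)=\sup_{x\in\X}\dist(f(x),J_x)$.
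\end{itemize}

\begin{thm}\label{thm:main}
Let $\X\subset\R^D$ be compact and let $f$ be continuous. If
\begin{equation}\label{eq:hyp}
4\eps_n\le\delta\qquad\text{and}\qquad W_n(\delta)<gr,
\end{equation}
then
\begin{equation}\label{eq:main}
\dI\big(\Reeb_f(\X),\Map_{r,g,\delta}\big)\le \frac r2+\max\{\eta_f(\delta),\beta_n(\delta)\}.
\end{equation}
\end{thm}

\paragraph{Regularity of the filter and of the space.} A \emph{modulus of continuity} is a continuous, nondecreasing and subadditive function $\omega\not\equiv0$ on $\R^+$ with $\omega(0)=0$. The filter has modulus $\omega$ if $|f(x)-f(x')|\le\omega(\|x-x'\|)$ on $\X$. It is \emph{$L$-smooth} if it is the restriction of a function on $\R^D$ whose gradient is bounded by $L$ and is $L$-Lipschitz. Coordinates and projections on principal axes are $1$-smooth.

The set $\X$ has \emph{reach} at least $\tau$ if every point $y$ with $\dist(y,\X)<\tau$ has a unique nearest point $\pi(y)$ in $\X$. When dealing with smooth filters, we always take $\tau\le1$.

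\begin{defin}\label{def:reg}
A compact $d$-dimensional $C^2$ submanifold $\X\subset\R^D$, possibly with boundary, is \emph{$\tau$-regular} if its reach is at least $\tau$ and if, for each $x\in\X$, there is a $C^1$ map $\Psi_x:H_x\cap B(0,\tau)\to\X$ such that:
\begin{itemize}
\item[(i)] $H_x$ is $\R^d$ or a closed half-space containing $0$, and $H_x=\R^d$ if $\X$ has no boundary;
\item[(ii)] $\Psi_x(0)=x$, the differential $D\Psi_x(0)$ is isometric, and $D\Psi_x$ is $\frac1{2\tau}$-Lipschitz.
\end{itemize}
\end{defin}

Every compact $C^2$ submanifold is $\tau$-regular for $\tau$ small enough. The definition only serves to make constants uniform.

\begin{prop}\label{prop:terms}
Assume that $\X$ has reach at least $\tau$ and that $\delta\le\tau$.
\begin{itemize}
\item[(a)] If $f$ has modulus $\omega$, then $\eta_f(\delta)\le\omega(\delta)$, and $\beta_n(\delta)\le\omega(\eps_n)$ whenever $\delta\geq4\eps_n$.
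\item[(b)] If $f$ is $L$-smooth, then $\eta_f(\delta)\le L\delta^2/\tau$.
\item[(c)] If $f$ is $L$-smooth, $\X$ is $\tau$-regular without boundary and $20\eps_n\le\delta\le\tau/2$, then $\beta_n(\delta)\le L\delta^2/\tau$.
\end{itemize}
\end{prop}

\paragraph{Discussion of the hypotheses.} Theorem~2.7 in the arXiv version of \citet{CMO18} assumes that $4\eps_n\le\delta$, that $V_n(\delta)<gr$, and that $4\delta$ is at most the reach and the convexity radius of a smooth manifold $\X$. These conditions imply \eqref{eq:hyp}. Proposition~\ref{prop:terms}(a) then gives $\dI\le r/2+\omega(\delta)$, and \eqref{eq:compare} gives back their bound $\dB\le r+2\omega(\delta)$, with the same constants.

\paragraph{Discussion of the upper bound.} For a nonconstant smooth filter on a connected manifold, $V_n(\delta)$ is of order $\delta$, so the condition $V_n(\delta)<gr$ rules out any bound of smaller order. In contrast, we will see that $W_n(\delta)$ and $\beta_n(\delta)$ are $O(\delta^2)$ once the sample meets all slabs of width $\delta$ and thickness $\delta^2$. It thus pays to take a larger clustering scale and a much finer cover.

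\paragraph{Interpolating the filter.} On the Rips complex, linear interpolation fills the gaps between the observed values, and no condition on $W_n$ is needed.

\begin{thm}\label{thm:rips}
Assume that $\X$ has reach at least $\tau$, that $f$ is $L$-smooth and that $20\eps_n\le\delta\le\tau/2$. Then
$$\dI\big(\Reeb_f(\X),\hat\Reeb_\delta\big)\le\max\{L\delta^2/\tau,\ \beta_n(\delta)\}.$$
In particular, the distance is at most $L\delta^2/\tau$ if $\X$ is $\tau$-regular without boundary.
\end{thm}

\section{Statistical analysis}\label{sec:stat}

\subsection{Statistical models}

The points $X_1,\dots,X_n$ are now independent, with a common distribution $\p$ of compact support $\X$. An estimator is a measurable function of $(X_i,Y_i)_{i\le n}$.

\paragraph{Generative models.} Fix $a,L>0$, $\tau\in(0,1]$, $b\ge1$, an integer $d\ge2$ and a modulus $\omega$. We consider three classes of pairs $(\p,f)$.
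\begin{itemize}
\item In $\Mgen$, the support has reach at least $\tau$, the filter has modulus $\omega$, and $\p$ is $(a,b)$-standard: $\p(B(x,t))\ge\min\{1,at^b\}$ for all $x\in\X$ and $t>0$. This class contains the model of \citet{CMO18}.
\item In $\Msm$, the support is a $\tau$-regular manifold of dimension $d$, possibly with boundary. The distribution has a density at least $a$ with respect to the volume measure, and the filter is $L$-smooth.
\item The class $\Mcl\subset\Msm$ consists of the pairs whose support has no boundary.
\end{itemize}

\paragraph{Risk.} For $d_*\in\{\dI,\dB\}$, the minimax risk on a class $\mathcal M$ is
$$\mathcal R_n(\mathcal M)=\inf_{\hat\Reeb}\ \sup_{(\p,f)}\ \E\left[\min\{1,d_*(\Reeb_f(\X),\hat\Reeb)\}\right],$$
where the supremum is over the pairs of $\mathcal M$ with $f$ of Morse type. We truncate because $\dI$ can be infinite. All statements on $\mathcal R_n$ hold for both choices of $d_*$.

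The gain $g\in(0,1/2)$ is fixed unless stated otherwise. The constants $c,C>0$, those implied by $\asymp$, and the meaning of ``$n$ large'' depend only on $g$ and on the parameters of the class. For the lower bounds, the classes must be rich enough. We assume that $D\ge2$ for $\Mgen$, that $D\ge d+1$ for the other two, and that $a$ and $\tau$ are below positive thresholds depending only on $b$ or $d$.

\subsection{Reeb graph inference with a general filter}

We select the scale by looking for pairs of observations with no data near their midpoint. For $\rho>0$, let
$$\ell_n(\rho)=\max\left\{\|X_i-X_j\| \ :\ \|X_i-X_j\|\le\rho,\ \ \dist\Big(\frac{X_i+X_j}2,\Xn\Big)\ge\frac{\|X_i-X_j\|}8\right\},$$
where $i=j$ is allowed. The next result is deterministic.

\begin{prop}\label{prop:scale}
Assume that $\X$ has reach at least $\tau$ and that $4\eps_n\le\rho\le\tau/8$.
\begin{itemize}
\item[(a)] One has $\ell_n(\rho)\le16\eps_n$.
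\item[(b)] If $\X$ is $\tau$-regular without boundary, then $\ell_n(\rho)\ge\frac{31}{32}\eps_n$.
\item[(c)] If $f$ has modulus $\omega$, $\delta=\ell_n(\rho)$ and $V_n(\delta)<gr$, then $\dI(\Reeb_f(\X),\Map_{r,g,\delta})\le r/2+\omega(16\eps_n)$.
\end{itemize}
\end{prop}

Part (c) applies even when $\ell_n(\rho)$ is much smaller than $\eps_n$. It leads to the following parameters, which involve none of $a$, $b$, $\tau$ and $\omega$:
\begin{equation}\label{eq:tune1}
\delta_n=\ell_n(1/\log n),\qquad r_n=\frac{V_n(\delta_n)+1/n}{g}.
\end{equation}

\begin{thm}\label{thm:gen}
In $\Mgen$, for $n$ large and with probability at least $1-1/n$, the Mapper tuned by \eqref{eq:tune1} satisfies
$$\dI\big(\Reeb_f(\X),\Map_{r_n,g,\delta_n}\big)\le C\,\omega\big(\nu_n^{1/b}\big)$$
simultaneously for all filters with modulus $\omega$. Moreover, $\mathcal R_n(\Mgen)\asymp\omega(\nu_n^{1/b})$.
\end{thm}

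Thus the logarithm is necessary, and ignoring $a$ and $b$ costs nothing in the rate. The lower bound only uses distributions on a circle, so it also applies to the smaller model of \citet{CMO18}.

\subsection{Reeb graph inference with a smooth filter}

For smooth filters, we use the dimension $d$ and no other parameter of the model:
\begin{equation}\label{eq:tune2}
\delta_n=\nu_n^{1/(d+1)},\qquad r_n=\frac{W_n(\delta_n)+\delta_n^2}{g}.
\end{equation}

\begin{thm}\label{thm:sm}
In $\Msm$, for $n$ large and with probability at least $1-1/n$, the Mapper tuned by \eqref{eq:tune2} satisfies
$$\dI\big(\Reeb_f(\X),\Map_{r_n,g,\delta_n}\big)\le C\left(\frac{\log n}{n}\right)^{2/(d+1)}$$
simultaneously for all $L$-smooth filters. Moreover, $\mathcal R_n(\Msm)\asymp\nu_n^{2/(d+1)}$, and the lower bound holds even if the filter is a known linear function.
\end{thm}

The exponent $2/(d+1)$ is larger than $1/d$ for every $d\geq2$. This is consistent with the lower bound of Theorem~\ref{thm:gen}, whose class contains nondifferentiable filters.

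\subsection{Reeb graph inference with a smooth filter and no boundary}

\begin{thm}\label{thm:cl}
Let $\delta_n=21\,\ell_n(1/\log n)$. In $\Mcl$, for $n$ large and with probability at least $1-1/n$,
$$\dI\big(\Reeb_f(\X),\hat\Reeb_{\delta_n}\big)\le C\left(\frac{\log n}{n}\right)^{2/d}$$
simultaneously for all $L$-smooth filters. Moreover, $\mathcal R_n(\Mcl)\asymp\nu_n^{2/d}$, and the lower bound holds even if the filter is a known linear function.
\end{thm}

The Mapper cannot be tuned to reach this rate.

\begin{thm}\label{thm:neg}
There are pairs $(\p_n,f)\in\Mcl$, with supports $\X_{\p_n}$ and a fixed linear filter $f$ of Morse type, such that, with probability tending to $1$ for an $n$-sample of $\p_n$,
$$\inf_{r,\,g,\,\delta,\,c_0}\ \dI\big(\Reeb_f(\X_{\p_n}),\Map_{r,g,\delta}\big)\ge c\left(\frac{\log n}{n}\right)^{2/(d+1)}.$$
\end{thm}

Hence, for $\dI$, the rule \eqref{eq:tune2} gives the best worst-case rate available to the Mapper on $\Mcl$ as well, and the Mapper is not minimax optimal on this class. Parameters that resolve smaller features also leave some observation isolated.

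\subsection{Reeb graph inference with an inferred filter}

The events in Theorems~\ref{thm:gen}--\ref{thm:cl} do not depend on the filter. The upper bounds therefore apply to a filter $\hat f$ computed from the same data, such as the projection on an empirical principal axis, provided that $\hat f$ has the required regularity. With $\alpha=\sup_\X|f-\hat f|$, the inclusions of preimages form an $\alpha$-interleaving between $(\X,f)$ and $(\X,\hat f)$. The estimators built with $\hat f$ thus approximate $\Reeb_f(\X)$ with the same bounds, increased by $\sup_\X|f-\hat f|$.

\section{Confidence sets for Reeb graphs}\label{sec:conf}

Without boundary, Proposition~\ref{prop:scale} makes $\eps_n$ observable up to a constant factor. When $\tau$ and $L$ are known, this gives confidence balls that need neither resampling nor the value of $a$.

\begin{cor}\label{cor:conf}
Let $\hat\delta=21\,\ell_n(\tau/8)$. In $\Mcl$, with probability at least $1-Ce^{-cn}$, one has
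$$\dI\big(\Reeb_f(\X),\hat\Reeb_{\hat\delta}\big)\le \frac{L\hat\delta^2}{\tau}\qquad\text{and}\qquad
\dI\big(\Reeb_f(\X),\Map_{r,g,\delta}\big)\le\frac r2+\frac{L\delta^2}{\tau},$$
the latter simultaneously for all parameters such that $\hat\delta\le\delta\le\tau/2$ and $W_n(\delta)<gr$. For $n$ large, the first radius is at most $C\nu_n^{2/d}$ with probability at least $1-1/n$.
\end{cor}

The first radius is of minimax order. Doubling the radii gives confidence sets for the extended persistence diagram, by \eqref{eq:compare}.

\section{Conclusion}

Theorem~\ref{thm:main} replaces the variation of the filter along edges by the gaps in its observed values, and its modulus of continuity by two quantities that can be of second order. With Theorem~\ref{thm:rips} and Proposition~\ref{prop:scale}, it gives estimators that attain the minimax rates, logarithms included, in three models. Theorem~\ref{thm:neg} identifies the limit of what tuning the Mapper can achieve.

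\paragraph{Future directions.}
\begin{itemize}
\item Our observations lie exactly on $\X$, and the effect of noise remains to be studied.
\item The numerical constants have not been optimized. They would have to be reduced for Corollary~\ref{cor:conf} to be useful on small samples.
\item The proof of Theorem~\ref{thm:neg} relies on small spurious components, to which $\dB$ is insensitive. We do not know whether the theorem holds for $\dB$, or after such components are pruned.
\end{itemize}

\appendix

\section{Proofs}

\subsection{Preliminary results}

We use the following facts from \citet[Theorems 4.8, 4.18 and 4.19]{Federer59} on a set $\X$ of reach at least $\tau$.
\begin{itemize}
\item[(F1)] The projection $\pi$ is continuous on $\{y:\dist(y,\X)<\tau\}$. For such $y$ and for $x\in\X$, one has $\langle y-\pi(y),x-\pi(y)\rangle\le\|y-\pi(y)\|\,\|x-\pi(y)\|^2/(2\tau)$.
\item[(F2)] If $\X$ is a submanifold without boundary and $x,x'\in\X$, the component of $x'-x$ normal to $\X$ at $x$ has norm at most $\|x'-x\|^2/(2\tau)$.
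\item[(F3)] If $\Phi$ is a diffeomorphism of the ambient space, the reach of $\Phi(\X)$ has a positive lower bound depending only on $\tau$ and on Lipschitz constants of $\Phi$, $\Phi^{-1}$ and $D\Phi$.
\end{itemize}
The charts of Definition~\ref{def:reg} satisfy
\begin{equation}\label{eq:chart}
\|\Psi_x(u)-x-D\Psi_x(0)u\|\le\frac{\|u\|^2}{4\tau},\qquad
\frac12\|u-u'\|\le\|\Psi_x(u)-\Psi_x(u')\|\le\frac32\|u-u'\|.
\end{equation}

The first inequality of the next lemma is a weak form of Lemma~12 of \citet{ALS13}.

\begin{lem}\label{lem:hull}
Let $\X$ have reach at least $\tau$. Let $y=\sum_i\lambda_ix_i$ be a convex combination of points of $\X$ with pairwise distances at most $\ell\le\tau$. Then $\dist(y,\X)\le\ell^2/(2\tau)$. If $f$ is $L$-smooth, then $|f(\pi(y))-\sum_i\lambda_if(x_i)|\le L\ell^2/\tau$.
\end{lem}

\begin{proof}
Let $q=\dist(y,\X)$ and $v=\sum_i\lambda_i\|x_i-y\|^2=\frac12\sum_{i,j}\lambda_i\lambda_j\|x_i-x_j\|^2$. Then $q^2\le v\le\ell^2/2$, so $\pi(y)$ is defined. Averaging (F1) over the $x_i$ gives $q^2\le q(v+q^2)/(2\tau)\le qv/\tau$, whence $q\le v/\tau$. Next, $|f(\pi(y))-f(y)|\le Lq$, and a Taylor expansion at $y$ gives $|f(y)-\sum_i\lambda_if(x_i)|\le Lv/2$. The sum is at most $L\ell^2/\tau$ since $\tau\le1$.
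\end{proof}

The next two lemmas provide the two halves of our interleavings.

\begin{lem}\label{lem:phi}
Let $h:Z\to\R$ be continuous, and let $(P_x)_{x\in\X}$ be subsets of $Z$ such that, for every $x$:
\begin{itemize}
\item[(i)] $P_{x'}\subset P_x$ for all $x'$ close enough to $x$;
\item[(ii)] $P_x\cap h^{-1}(I)$ is connected or empty for every interval $I$;
\item[(iii)] some $z\in P_x$ satisfies $|h(z)-f(x)|\le\alpha$.
\end{itemize}
Then there are natural maps $\varphi_I:\pi_0(f^{-1}(I))\to\pi_0(h^{-1}(I^\alpha))$ such that $\varphi_I[x]=[z]$ for all $x\in f^{-1}(I)$ and $z\in P_x\cap h^{-1}(I^\alpha)$.
\end{lem}

\begin{proof}
For $x\in f^{-1}(I)$, the set $P_x\cap h^{-1}(I^\alpha)$ is nonempty and connected, so it determines a component of $h^{-1}(I^\alpha)$. By (i), this component is a locally constant function of $x$, hence it only depends on $[x]$. Naturality follows from the formula.
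\end{proof}

\begin{lem}\label{lem:psi}
For each edge $e$ of the Mapper, fix a sample point $X_e$ common to the clusters of its endpoints. If $\alpha\ge r/2+\eta_f(\delta)$, there are natural maps $\psi_I:\pi_0(\fI^{-1}(I))\to\pi_0(f^{-1}(I^\alpha))$ such that $\psi_I[z]=[X_e]$ if $z$ is interior to $e$, and $\psi_I[z]=[X_i]$ if $z$ is a vertex whose cluster contains $X_i$.
\end{lem}

\begin{proof}
Let $\fI(z)\in I$. Suppose that $z$ is interior to an edge $e$ between levels $s$ and $s+1$. Then $f(X_e)$ is within $r/2$ of both $c_s$ and $c_{s+1}$, hence of $\fI(z)$, and $X_e\in f^{-1}(I^\alpha)$.

Suppose that $z$ is a vertex of level $s$. Then $I_s\subset I^{r/2}$. By definition of $\eta_f$, two neighbors in the cluster of $z$ are joined by a path in $f^{-1}(I^\alpha)$. The whole cluster thus lies in one component of $f^{-1}(I^\alpha)$, and it contains $X_e$ for every edge $e$ incident to $z$.

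The formulas therefore define a locally constant map on $\fI^{-1}(I)$, which is natural in $I$.
\end{proof}

Finally, we recall the usual covering bound. Suppose that $\p(B(x,u))\ge au^b$ for all $x\in\X$ and $u\le t$. A maximal subset of $\X$ with pairwise distances larger than $t$ has at most $2^b/(at^b)$ points. If each ball of radius $t$ around these points meets the sample, then $\eps_n\le2t$. Hence
\begin{equation}\label{eq:cover}
\Pr(\eps_n>2t)\le\frac{2^b}{at^b}\,e^{-nat^b}.
\end{equation}
Taking $at^b=3\nu_n$ shows that $\eps_n\le C\nu_n^{1/b}$ with probability at least $1-1/n$, for $n$ large. In $\Msm$, \eqref{eq:chart} gives $\p(B(x,u))\ge cu^d$ for $u\le\tau$, so these bounds apply with $b=d$ and another value of $a$.

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\eta=\eta_f(\delta)$, $\beta=\beta_n(\delta)$ and $\alpha=r/2+\max\{\eta,\beta\}$, which we may assume finite. Let $\psi$ be given by Lemma~\ref{lem:psi}. For $x\in\X$, set
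$$N_x=\{X_k\in B(x,\delta/2) : Y_k\in J_x\},$$
and let $P_x$ be the subgraph of the Mapper induced by the vertices whose cluster meets $N_x$.

\paragraph{The subgraph $P_x$ is a monotone path.} The points of $N_x$ are pairwise neighbors, so $P_x$ has at most one vertex at each level. The endpoints of $J_x$ are values $Y_i,Y_j$ with $X_i,X_j\in B(x,\delta/4)$. For this pair, $\|X_i-X_j\|\le\delta/2$ and $T_{ij}\subset B(x,\delta/2)$. Consecutive values in $f(N_x)$ therefore differ by at most $W_n(\delta)<gr$.

Suppose that $P_x$ has vertices at levels $s<s'$, and let $s\le k<s'$. The interval $I_k\cap I_{k+1}$ has length $gr$. The set $f(N_x)$ has a value smaller than its right endpoint and a value larger than its left endpoint, so it has a value inside it. Thus $P_x$ has vertices at levels $k$ and $k+1$, and they are adjacent. This proves that $P_x$ is a path, possibly a single vertex, along which $\fI$ is strictly monotone. It also proves that the intervals $I_s$ of the levels of $P_x$ cover $J_x$.

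\paragraph{Construction of $\varphi$.} Condition (ii) of Lemma~\ref{lem:phi} follows from the monotonicity. The sample is finite and the balls are closed, so $J_{x'}\subset J_x$ and $N_{x'}\subset N_x$ for $x'$ close to $x$, which gives (i). For (iii), let $y\in J_x$ satisfy $|y-f(x)|\le\beta$, and let $v_x$ be a vertex of $P_x$ at a level $s$ with $y\in I_s$. Then $|\fI(v_x)-f(x)|\le r/2+\beta\le\alpha$. We obtain natural maps with $\varphi_I[x]=[v_x]$.

\paragraph{The two compositions.} Let $f(x)\in I$, and pick $X_k\in N_x$ in the cluster of $v_x$. Then $\psi_{I^\alpha}\varphi_I[x]=[X_k]$. We have $\|X_k-x\|\le\delta$ and $|Y_k-f(x)|<r+\beta$. Hence $x$ and $X_k$ are joined by a path in $f^{-1}(I^{r+\beta+\eta})\subset f^{-1}(I^{2\alpha})$, and $[X_k]=[x]$.

Conversely, let $\fI(z)\in I$, and write $\psi_I[z]=[X]$ with $X$ the sample point given by Lemma~\ref{lem:psi}. Since $X\in N_X$, the path $P_X$ contains all the vertices whose cluster contains $X$, and therefore it contains $z$. Hence $\varphi_{I^\alpha}[X]=[z]$. \qed

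\subsection{Proof of Proposition~\ref{prop:terms}}

(a) and (b). If $\|x-x'\|\le\delta$, the image under $\pi$ of the segment $[x,x']$ is a path from $x$ to $x'$ in $\X$. Each point $y$ of the segment is within $\delta/2$ of an endpoint, so $\pi(y)$ is within $\delta$ of that endpoint. This gives $\eta_f(\delta)\le\omega(\delta)$. Lemma~\ref{lem:hull} applied to the same path gives (b). The bound $\beta_n(\delta)\le\omega(\eps_n)$ holds because $J_x$ contains the value of $f$ at a sample point nearest to $x$.

(c) Let $x\in\X$. Choose a unit vector $e\in\R^d$ such that the tangential part of $\nabla f(x)$ is a nonnegative multiple of $v=D\Psi_x(0)e$. Let $X_k$ be a sample point nearest to $\Psi_x(\delta e/8)$. By \eqref{eq:chart},
$$\Big\|X_k-x-\frac\delta8v\Big\|\le\eps_n+\frac{\delta^2}{256\tau}\le\frac\delta{20}+\frac{\delta}{512}<\frac\delta8 .$$
Thus $\|X_k-x\|\le\delta/4$ and $\langle v,X_k-x\rangle\ge0$. A Taylor expansion and (F2) give
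$$Y_k-f(x)\ge-\Big(\frac L{2\tau}+\frac L2\Big)\|X_k-x\|^2\ge-\frac{L\delta^2}\tau .$$
Hence $\max J_x\ge f(x)-L\delta^2/\tau$. The same argument for $-f$ gives $\min J_x\le f(x)+L\delta^2/\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:rips}}

Let $\alpha=\max\{L\delta^2/\tau,\beta_n(\delta)\}$. Let $\iota:K_\delta\to\R^D$ be affine on simplices and send each vertex to itself, and let $\Pi=\pi\circ\iota$. By Lemma~\ref{lem:hull}, $\Pi$ is well defined and continuous, and $|f\circ \Pi-F|\le\alpha$. We set $\psi_I[z]=[\Pi(z)]$.

Let $P_x$ be the closed simplex spanned by $\Xn\cap B(x,\delta/4)$. The function $F$ is affine on $P_x$, with range $J_x$. Lemma~\ref{lem:phi} thus applies and provides $\varphi$.

\paragraph{The composition $\psi\circ\varphi$.} Let $f(x)\in I$, and let $z\in P_x$ satisfy $|F(z)-f(x)|\le\alpha$. The path $\lambda\mapsto\pi((1-\lambda)x+\lambda\iota(z))$ joins $x$ to $\Pi(z)$. By Lemma~\ref{lem:hull}, applied to $x$ and the vertices of $P_x$, the value of $f$ along it is within $\alpha$ of $(1-\lambda)f(x)+\lambda F(z)$. The path thus lies in $f^{-1}(I^{2\alpha})$.

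\paragraph{The composition $\varphi\circ\psi$.} Let $U$ be a component of $F^{-1}(I)$. In a simplex, the level sets of $F$ are convex, and each of them meets an edge or a vertex. So $U$ meets a closed edge, if we count vertices as edges of length zero. Let $[X_i,X_j]$ be a shortest such edge, let $\ell=\|X_i-X_j\|$, and let $z\in U$ lie on it.

We claim that $\ell\le\delta/5$. Otherwise $\eps_n<\ell/4$, and by Lemma~\ref{lem:hull} some $X_k$ is within $\eps_n+\ell^2/(2\tau)<\ell/2$ of the midpoint. The edges $[X_i,X_k]$ and $[X_k,X_j]$ are then shorter than $\ell$, so the triangle $X_iX_jX_k$ belongs to $K_\delta$. The value $F(z)$ is taken on one of these two edges, at a point joined to $z$ within a level set of the triangle. This contradicts the minimality of $\ell$.

Consequently, $X_i$ and $X_j$ are within $\ell+\ell^2/(2\tau)\le\delta/4$ of $\Pi(z)$. Hence $z\in P_{\Pi(z)}$, and $\varphi_{I^\alpha}\psi_I(U)=[z]$ as required. The last assertion of the theorem follows from Proposition~\ref{prop:terms}(c). \qed

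\subsection{Proof of Proposition~\ref{prop:scale}}

(a) Consider a pair realizing $\ell=\ell_n(\rho)\le\tau/8$. By Lemma~\ref{lem:hull}, its midpoint is within $\ell/16$ of $\X$. Hence $\ell/8\le\eps_n+\ell/16$.

(b) Choose $x\in\X$ with $\dist(x,\Xn)=\eps_n$, and $X_i$ with $\|X_i-x\|=\eps_n$. Write the tangential part of $x-X_i$ as $D\Psi_x(0)u$. By (F2) and \eqref{eq:chart}, $\Psi_x(u)$ is within $\eps_n^2/\tau\le\eps_n/32$ of $2x-X_i$. So some $X_j$ is within $\frac{33}{32}\eps_n$ of $2x-X_i$, and
$$\tfrac{31}{32}\eps_n\le\|X_i-X_j\|\le\tfrac{97}{32}\eps_n\le\rho .$$
The midpoint of this pair is within $\frac{33}{64}\eps_n$ of $x$. Its distance to $\Xn$ is thus at least $\frac{31}{64}\eps_n\ge\frac18\|X_i-X_j\|$, and the pair is admissible in the definition of $\ell_n(\rho)$.

(c) We first show that two sample points at distance $\ell\le\rho$ are joined, in the $\delta$-neighborhood graph, by a path whose vertices are within $\ell/3$ of the segment between them. We argue by induction on the finitely many values of $\ell$. The case $\ell\le\delta$ is trivial. If $\ell>\delta$, some sample point is within $\ell/8$ of the midpoint. It splits the pair into two pairs at distance at most $5\ell/8$, whose segments are within $\ell/8$ of the original one. The claim follows since $\frac18+\frac13\cdot\frac58=\frac13$.

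Let $\alpha=r/2+\omega(16\eps_n)$. By (a) and Proposition~\ref{prop:terms}(a), Lemma~\ref{lem:psi} provides $\psi$. For $x\in\X$, let $S_x=\Xn\cap B(x,\eps_n)$, which is nonempty. Any two points of $S_x$ are joined by a path of the neighborhood graph inside $B(x,2\eps_n)$. The values at consecutive points of this path differ by less than $gr$, so they lie in a common $I_s$, and these points share a cluster. All the vertices whose cluster meets $S_x$ are therefore connected in the Mapper, at heights within $r/2+\omega(2\eps_n)\le\alpha$ of $f(x)$.

For $f(x)\in I$, let $\varphi_I[x]$ be the component of these vertices in $\fI^{-1}(I^\alpha)$. Since $S_{x'}\subset S_x$ for $x'$ close to $x$, this defines natural maps.

We have $\psi_{I^\alpha}\varphi_I[x]=[X_k]$ with $X_k\in S_x$. This class equals $[x]$ because $\omega(\eps_n)+\eta_f(\eps_n)\le2\alpha$. Conversely, let $\psi_I[z]=[X]$ as in Lemma~\ref{lem:psi}. Since $X\in S_X$, we have $\varphi_{I^\alpha}[X]=[v]$, where $v$ is either $z$ or an endpoint of the edge containing $z$. The height varies by less than $r\le2\alpha$ along an edge, so $[v]=[z]$. \qed

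\subsection{Proof of the upper bounds and of Corollary~\ref{cor:conf}}

By subadditivity, $\omega(t)\le\lceil t/u\rceil\,\omega(u)$, so that
\begin{equation}\label{eq:omega}
\omega(u)\ge\frac{u}{2t}\,\omega(t)\qquad\text{for }0<u\le t.
\end{equation}
All three rates are thus at least $c/n$. By \eqref{eq:compare}, the upper bounds on $\mathcal R_n$ follow from the bounds in probability, which we now prove.

\paragraph{Theorem~\ref{thm:gen}.} By \eqref{eq:cover}, we may assume that $\eps_n\le C\nu_n^{1/b}$. Then $4\eps_n\le1/\log n\le\tau/8$ for $n$ large. Proposition~\ref{prop:scale} gives $V_n(\delta_n)\le\omega(16\eps_n)$, and it bounds the distance by $(1+\frac1{2g})\,\omega(16\eps_n)+\frac1{2gn}\le C\omega(\nu_n^{1/b})$.

\paragraph{Theorem~\ref{thm:cl} and Corollary~\ref{cor:conf}.} Let $\rho$ be $1/\log n$ or $\tau/8$. If $4\eps_n\le\rho\le\tau/8$ and $\eps_n\le\tau/672$, then Proposition~\ref{prop:scale} gives
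$$20\eps_n\le21\ell_n(\rho)\le336\eps_n\le\tau/2 .$$
The bounds for the Rips complex follow from Theorem~\ref{thm:rips}. The bound for the Mapper follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:terms}(b,c). The probabilities are given by \eqref{eq:cover}.

\paragraph{Theorem~\ref{thm:sm}.} Write $\delta=\delta_n$, so that $n\delta^{d+1}=\log n$. We need the following lemma.

\begin{lem}\label{lem:slab}
There is a constant $C_1$ such that, for $n$ large, the following holds with probability at least $1-1/n$. For every $x\in\X$ and every $L$-smooth $f$, some $X_k$ satisfies $\|X_k-x\|\le\delta/8$ and $|f(X_k)-f(x)|\le C_1\delta^2$.
\end{lem}

\begin{proof}
Let $\mathcal Z\subset\X$ be a $\delta^2$-net with at most $C\delta^{-2d}$ points. Let $\mathcal E$ be a $\delta$-net of the unit sphere of $\R^d$ with at most $C\delta^{-d}$ points. For a constant $A$ chosen below and for $(z,e)\in\mathcal Z\times\mathcal E$, consider the slab
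$$\Sigma_{z,e}=H_z\cap\{u\in\R^d:\|u\|\le\delta/16,\ |\langle e,u\rangle|\le A\delta^2\}.$$
The second set is symmetric about $0$, and $H_z$ contains $u$ or $-u$ for each $u$. So $\Sigma_{z,e}$ has at least half its volume, which is at least $cA\delta^{d+1}$ once $A\delta\le1/32$. By \eqref{eq:chart}, $\p(\Psi_z(\Sigma_{z,e}))\ge cA\delta^{d+1}$, with $c$ independent of $A$. There are at most $Cn^3$ slabs, so the image of one of them misses the sample with probability at most $Cn^{3-cA}$. We fix $A$ so that this is at most $1/n$ for $n$ large, and we assume that all the images meet the sample.

Given $x$ and $f$, choose $z\in\mathcal Z$ with $\|z-x\|\le\delta^2$. The vector $\gamma=D\Psi_z(0)^\top\nabla f(z)$ has norm at most $L$. Choose $e\in\mathcal E$ with $\big\|\gamma-\|\gamma\|e\big\|\le L\delta$, and $X_k=\Psi_z(u)$ with $u\in\Sigma_{z,e}$. Then $\|X_k-x\|\le3\delta/32+\delta^2\le\delta/8$ for $n$ large. By \eqref{eq:chart} and a Taylor expansion at $z$,
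$$|f(X_k)-f(x)|\le|f(z)-f(x)|+|\langle\gamma,u\rangle|+C\delta^2\le L\delta^2+L(A+1)\delta^2+C\delta^2 .\qedhere$$
\end{proof}

On the event of the lemma, $\eps_n\le\delta/8$ and $\beta_n(\delta)\le C_1\delta^2$. To bound $W_n(\delta)$, let $\|X_i-X_j\|\le\delta/2$, and let $y$ lie between $Y_i$ and $Y_j$. The path $\pi([X_i,X_j])$ contains a point $x$ with $f(x)=y$. By Lemma~\ref{lem:hull}, $x$ is within $\delta^2/(8\tau)\le\delta/8$ of the segment. The point $X_k$ given by Lemma~\ref{lem:slab} then belongs to $T_{ij}$, and $|Y_k-y|\le C_1\delta^2$.

Hence $W_n(\delta)\le2C_1\delta^2$ and $r_n\le(2C_1+1)\delta^2/g$. Conditions \eqref{eq:hyp} hold, so Theorem~\ref{thm:main} and Proposition~\ref{prop:terms}(b) bound the distance by $C\delta^2$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:gen}}

We apply Lemma~\ref{lem:cube} of Appendix~\ref{sec:cube}. Let $\X$ be the unit circle. For small $t$, let $o_1,\dots,o_N$ be $N=\lfloor1/t\rfloor$ equally spaced points on it. They are at least $6t$ apart in arc length.

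\paragraph{The distribution.} At arc distance $w\le t$ from some $o_j$, let $\p$ have density $w^{b-1}/(4\pi)$. Each of these $N$ arcs has mass $p=t^b/(2\pi b)$, and $Np\le1/2$. We spread the remaining mass uniformly on the rest of the circle, where the density is then at least $1/(4\pi)$.

Let $x\in\X$ and $u\le2$, and put $w=\min\{u/4,t\}$. The ball $B(x,u)$ contains an arc of length $2u$. The points of this arc within arc distance $w$ of some $o_j$ have total length at most
$$2w\Big(\frac{2u+2w}{6t}+1\Big)\le\frac{4u}3 .$$
Elsewhere the density is at least $(u/4)^{b-1}/(4\pi)$. So $\p(B(x,u))\ge4^{1-b}u^b/(6\pi)$, and $\p$ is $(a,b)$-standard for $a\le4^{1-b}/(6\pi)$.

\paragraph{The filters.} For $\theta\in\{0,1\}^N$, let
$$f_\theta(x)=\frac{\omega(t)}{2t}\sum_{j=1}^N\theta_j\Big(\frac t2-\|x-o_j\|\Big)_+ .$$
This function is semialgebraic, is $\frac{\omega(t)}{2t}$-Lipschitz, and takes values in $[0,\omega(t)/4]$. By \eqref{eq:omega}, it has modulus $\omega$. The coordinate $\theta_j$ only affects it on the $j$-th arc, so the law of $(X_1,f_\theta(X_1))$ has the form required by Lemma~\ref{lem:cube}.

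Let $k=\sum_j\theta_j$. The Reeb graph is a point if $k=0$. Otherwise, its diagram records one component, one loop, and $k-1$ branches of each orientation, all of span $\omega(t)/4$. When $k$ changes by one, some point of this span must be left unmatched, so $\dB\ge\omega(t)/8$. Lemma~\ref{lem:cube} with $\kappa=b$, together with \eqref{eq:omega}, gives the bound $c\,\omega(\nu_n^{1/b})$ for $\dB$. The bound for $\dI$ follows from \eqref{eq:compare}. \qed

\subsection{Proof of the lower bounds in Theorems~\ref{thm:sm} and~\ref{thm:cl}}\label{sec:bumps}

Multiplying the filter by $L$ multiplies the distances by $L$, so we take $L=1$. Let $m=d$ for Theorem~\ref{thm:sm} and $m=d+1$ for Theorem~\ref{thm:cl}. We work in $\R^m\subset\R^D$, with coordinates $x=(y,z)\in\R^{m-1}\times\R$ and with the filter $f(x)=z$.

\paragraph{The supports.} Consider the convex body
$$\Omega=\Big\{(y,z):\sum_{i=1}^{m-1}(|y_i|-2)_+^4+(z+1)^2\le1\Big\}.$$
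Its boundary is $C^2$, and its top face is $[-2,2]^{m-1}\times\{0\}$. For small $t$, let $N=\lfloor1/(3t)\rfloor$ and $o_j=(3jt,0,\dots,0)$ for $1\le j\le N$. With $\chi(x)=(1-\|x\|^2)_+^3$, $e_m=(0,\dots,0,1)$ and $\theta\in[0,1]^N$, set
$$\Phi_\theta(x)=x+t^2\sum_{j=1}^N\theta_j\,\chi\Big(\frac{x-o_j}t\Big)\,e_m .$$
Let $\X_\theta=\Phi_\theta(\Omega)$ for Theorem~\ref{thm:sm}, and $\X_\theta=\Phi_\theta(\partial\Omega)$ for Theorem~\ref{thm:cl}. These sets are semialgebraic, so $f$ is of Morse type on them.

The bumps have disjoint supports, so $\|D\Phi_\theta-\mathrm{Id}\|\le Ct$ and $\|D^2\Phi_\theta\|\le C$. For small $t$, $\Phi_\theta$ is thus a diffeomorphism, and (F3) bounds the reach of $\X_\theta$ from below. From the charts $\Psi_x$ of the fixed manifold $\Omega$ or $\partial\Omega$, we get charts $\Phi_\theta\circ\Psi_x\circ A$ of $\X_\theta$, where the linear map $A$, of norm at most $2$, makes the differential at $0$ isometric. The differentials of these charts are uniformly Lipschitz. Hence $\X_\theta$ is $\tau$-regular for all $\tau$ below a threshold that depends only on $d$.

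\paragraph{The Reeb graphs.} Since $d\ge2$, the level sets of $f$ on $\X_\theta$ at heights in $[-2,0]$ are connected. Indeed, each is a convex set, a topological $(d-1)$-sphere, or a $d$-cube with disjoint interior balls removed. At a positive height, each bump that reaches it contributes one ball, sphere or point. The Reeb graph is therefore the segment $[-2,0]$, with a branch of height $\theta_jt^2$ attached at $0$ for each $\theta_j>0$.

Let $\theta,\theta'\in\{0,1\}^N$ differ in one coordinate. If one of them is zero, the maximal heights differ by $t^2$. Otherwise, the diagrams have different numbers of upward branches, all of span $t^2$. In both cases $\dB\ge t^2/2$.

\paragraph{Without boundary.} Let $\p_\theta$ be the image under $\Phi_\theta$ of the uniform distribution on $\partial\Omega$. Its density is bounded below by a constant that depends only on $d$. The coordinate $\theta_j$ only affects the image of $\partial\Omega\cap B(o_j,t)$, whose mass $p$ is a constant times $t^d$. Lemma~\ref{lem:cube} with $\kappa=d$ gives the bound $c\,\nu_n^{2/d}$.

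\paragraph{With boundary.} Here $\X_\theta$ is the union of $\Omega$ and of those caps
$$G_j=\big\{(y,z):0<z\le t^2\chi\big(((y,0)-o_j)/t\big)\big\}$$
for which $\theta_j=1$. The volume $p$ of a cap is a constant times $t^{d+1}$. Denoting uniform distributions by $\mathcal U$, let
$$\p_\theta=(1-Np)\,\mathcal U(\Omega)+p\sum_{j=1}^N\big(\theta_j\,\mathcal U(G_j)+(1-\theta_j)\,\mathcal U(\Omega)\big).$$
For small $t$, its density on $\X_\theta$ is at least $\min\{1,1/(2\operatorname{vol}\Omega)\}$. Lemma~\ref{lem:cube} with $\kappa=d+1$ gives the bound $c\,\nu_n^{2/(d+1)}$. \qed

\subsection{Proof of Theorem~\ref{thm:neg}}

We keep the notation of Section~\ref{sec:bumps}, with $m=d+1$, $\theta=(1,1,\frac1{20},0,\dots,0)$ and $\X=\Phi_\theta(\partial\Omega)$. Put $\alpha=t^2/100$. We first derive constraints on any Mapper $\Map$, built on any finite subset of $\X$, such that
\begin{equation}\label{eq:good}
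\dI(\Reeb_f(\X),\Map)<\alpha .
\end{equation}
Since $\X$ is connected, so is $\Map$.

\paragraph{The resolution satisfies $r<t^2/5$.} By \eqref{eq:compare}, there is a matching of cost less than $t^2/50$. It cannot leave the branch of span $t^2/20$ unmatched, so the diagram of $\Map$ has a point with span in $(0,t^2/10)$. All the spans in this diagram are multiples of $(1-g)r>r/2$, and the claim follows.

\paragraph{The scale satisfies $\delta<10t$.} Suppose that $\delta\ge10t$. The set $\X\cap\{f>0\}$ has diameter at most $10t$, so there is at most one cluster at each level with $I_s\subset(0,\infty)$. Since $r<t^2/5$, the height $\fI$ is then injective on $\{\fI>t^2/2\}$.

Let $I=(t^2-\alpha,\infty)$. The two highest summits belong to $f^{-1}(I)$, and they lie in different components of $f^{-1}(I^{2\alpha})$. By \eqref{eq:good}, $\fI^{-1}(I^\alpha)$ has at least two components. By injectivity, their images are disjoint intervals, so one of these images is bounded away from the endpoint $t^2-2\alpha$ of $I^\alpha$. The corresponding component is both open and closed in $\Map$. This contradicts the connectedness of $\Map$.

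\paragraph{With such parameters, some observation is isolated.} Consider the patch of $\X$ given by
$$(y_2,\dots,y_d,z)\in[-1,1]^{d-1}\times[-\tfrac32,-\tfrac12],\qquad y_1=2+\big(1-(z+1)^2\big)^{1/4}.$$
Let $\p_n$ put half of its mass on the patch, uniformly in the coordinates $(y_2,\dots,y_d,z)$, and the other half uniformly on the rest of $\X$. Its density is bounded below by a constant that depends only on $d$, so $(\p_n,f)\in\Mcl$.

In these coordinates, pack the patch with $N'$ disjoint open boxes of sides $30t,\dots,30t,3t^2$. Their common mass $p$ is a constant times $t^{d+1}$, and we can ensure $N'p\ge1/4$ for small $t$. We now choose $t$ so that $p=\nu_n/4$, which gives $t\asymp\nu_n^{1/(d+1)}$.

Call a box \emph{lonely} if it contains exactly one observation, and if this observation lies in the concentric box that is three times smaller. This has probability $q=n3^{-d}p(1-p)^{n-1}$. Since $(1-p)^n\ge e^{-2np}=n^{-1/2}$, we have $N'q\ge3^{-d}\sqrt n/4$. Two given boxes are both lonely with probability
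$$n(n-1)(3^{-d}p)^2(1-2p)^{n-2}\le q^2(1-p)^{-2}.$$
By Chebyshev's inequality, the probability that no box is lonely is at most $(N'q)^{-1}+(1-p)^{-2}-1$, which tends to $0$.

Let $X_i$ be the observation in a lonely box. No other observation $X_j$ satisfies both $\|X_j-X_i\|<10t$ and $|Y_j-Y_i|<t^2$. Whenever $\delta<10t$ and $r<t^2/5$, every cluster containing $X_i$ is therefore equal to $\{X_i\}$. These clusters form a component of the Mapper, which is thus disconnected. On this event, no choice of parameters satisfies \eqref{eq:good}. Since $\alpha\asymp\nu_n^{2/(d+1)}$, the theorem follows. \qed

\section{A lower bound from unobserved cells}\label{sec:cube}

The following lemma is a form of the classical coupon collector argument \citep[see for instance][]{Bala13}.

\begin{lem}\label{lem:cube}
Let $(\p_\theta,f_\theta)$, $\theta\in\{0,1\}^N$, be pairs with Reeb graphs $\Reeb_\theta$. Assume that the law of $(X_1,f_\theta(X_1))$ under $\p_\theta$ is $Q_0+\sum_{j=1}^NQ_{j,\theta_j}$, where $Q_0,Q_{j,0},Q_{j,1}$ are fixed nonnegative measures and all the $Q_{j,0},Q_{j,1}$ have mass $p$. Assume also that $\dB(\Reeb_\theta,\Reeb_{\theta'})\ge\gamma$, for some $\gamma\le1$, whenever $\theta$ and $\theta'$ differ in exactly one coordinate. If $N(1-p)^n\ge2$, then every estimator satisfies
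$$\max_\theta\ \E_\theta\big[\min\{1,\dB(\Reeb_\theta,\hat\Reeb)\}\big]\ge\gamma/4 .$$
If $N\ge c/t$ and $p\le Ct^\kappa$ for some $\kappa\geq 1$, the condition $N(1-p)^n\ge2$ holds for $n$ large when $t=c'\nu_n^{1/\kappa}$, with $c'$ a small enough constant.
\end{lem}

\begin{proof}
Draw $\theta$ uniformly. Independently, draw $n$ independent labels in $\{0,\dots,N\}$, each $j\ge1$ having probability $p$. Given $\theta$ and its label, draw each observation from $Q_0$ or $Q_{j,\theta_j}$, normalized.

The number of unused labels $j\ge1$ has mean $\mu=N(1-p)^n\geq 2$. Its variance is at most $\mu$, because $(1-2p)^n\le(1-p)^{2n}$. By Chebyshev's inequality, there is an unused label with probability at least $1/2$. On this event, let $\theta'$ be obtained from $\theta$ by flipping the coordinate of the first unused label. Given the labels, $(\theta,\hat\Reeb)$ and $(\theta',\hat\Reeb)$ have the same law. By the triangle inequality, the two truncated losses add up to at least $\gamma$. The conditional expected loss is thus at least $\gamma/2$, which proves the first claim.

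For the second, choose $c'$ so that $p\le\nu_n/(4\kappa)$. Then $(1-p)^n\ge e^{-2np}\ge n^{-1/(2\kappa)}$, while $N$ is at least a constant times $(n/\log n)^{1/\kappa}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aamari et~al.(2023)]{AAL23}
Aamari, E., Aaron, C., and Levrard, C. (2023). Minimax boundary estimation and estimation with boundary. \emph{Bernoulli}, 29(4). arXiv:2108.03135.

\bibitem[Andr\'e et~al.(2024)]{Andre24}
Andr\'e, E., Li, J., Loiseaux, D., and Oudot, S. (2024). Estimating the persistent homology of $\R^n$-valued functions using function-geometric multifiltrations. arXiv:2412.04162.

\bibitem[Attali et~al.(2013)]{ALS13}
Attali, D., Lieutier, A., and Salinas, D. (2013). Vietoris--Rips complexes also provide topologically correct reconstructions of sampled shapes. \emph{Computational Geometry}, 46(4).

\bibitem[Balakrishnan et~al.(2013)]{Bala13}
Balakrishnan, S., Rinaldo, A., Singh, A., and Wasserman, L. (2013). Tight lower bounds for homology inference. arXiv preprint.

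\bibitem[Bauer et~al.(2022)]{BBF22}
Bauer, U., Bjerkevik, H.~B., and Fluhr, B. (2022). Quasi-universality of Reeb graph distances. In \emph{Symposium on Computational Geometry}. arXiv:2112.00720.

\bibitem[Bauer et~al.(2015)]{BMW15}
Bauer, U., Munch, E., and Wang, Y. (2015). Strong equivalence of the interleaving and functional distortion metrics for Reeb graphs. In \emph{Symposium on Computational Geometry}. arXiv:1412.6646.

\bibitem[Bjerkevik et~al.(2025)]{BBS25}
Bjerkevik, H.~B., Blaser, N., and Salbu, L.~M. (2025). Reeb graph of sample thickenings. arXiv:2512.08159.

\bibitem[Brown et~al.(2021)]{Brown21}
Brown, A., Bobrowski, O., Munch, E., and Wang, B. (2021). Probabilistic convergence and stability of random mapper graphs. \emph{Journal of Applied and Computational Topology}, 5. arXiv:1909.03488.

\bibitem[Carri\`ere and Michel(2022)]{CM22}
Carri\`ere, M. and Michel, B. (2022). Statistical analysis of Mapper for stochastic and multivariate filters. \emph{Journal of Applied and Computational Topology}, 6. arXiv:1912.10742.

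\bibitem[Carri\`ere et~al.(2018)]{CMO18}
Carri\`ere, M., Michel, B., and Oudot, S. (2018). Statistical analysis and parameter selection for Mapper. \emph{Journal of Machine Learning Research}, 19. arXiv:1706.00204.

\bibitem[de~Silva et~al.(2016)]{dSMP16}
de~Silva, V., Munch, E., and Patel, A. (2016). Categorified Reeb graphs. \emph{Discrete and Computational Geometry}, 55(4).

\bibitem[Dey and Wang(2013)]{DW13}
Dey, T. and Wang, Y. (2013). Reeb graphs: approximation and persistence. \emph{Discrete and Computational Geometry}, 49(1):46--73.

\bibitem[Divol(2021)]{Divol21}
Divol, V. (2021). Minimax adaptive estimation in manifold inference. \emph{Electronic Journal of Statistics}, 15(2). arXiv:2001.04896.

\bibitem[Federer(1959)]{Federer59}
Federer, H. (1959). Curvature measures. \emph{Transactions of the American Mathematical Society}, 93:418--491.

\bibitem[Genovese et~al.(2012)]{Genovese12}
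Genovese, C., Perone-Pacifico, M., Verdinelli, I., and Wasserman, L. (2012). Manifold estimation and singular deconvolution under Hausdorff loss. \emph{The Annals of Statistics}, 40:941--963.

\bibitem[Kim and Zhou(2015)]{KZ15}
Kim, A.~K.~H. and Zhou, H.~H. (2015). Tight minimax rates for manifold estimation under Hausdorff loss. \emph{Electronic Journal of Statistics}, 9(1).

\bibitem[Oulhaj et~al.(2025)]{Oulhaj25}
Oulhaj, Z., Carri\`ere, M., and Michel, B. (2025). Gromov--Wasserstein bound between Reeb and Mapper graphs. arXiv:2506.02810.

\bibitem[Pegoraro et~al.(2026)]{PCC26}
Pegoraro, M., Conforti, A., and Carri\`ere, M. (2026). Building confidence regions for Reeb graphs using the interleaving distance. arXiv:2607.08458.

\bibitem[Singh et~al.(2007)]{Singh07}
Singh, G., M\'emoli, F., and Carlsson, G. (2007). Topological methods for the analysis of high dimensional data sets and 3D object recognition. In \emph{Symposium on Point Based Graphics}, pages 91--100.

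\end{thebibliography}

\end{document}
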